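\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{thm}[de]{Theorem}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[de]{Example}
\numberwithin{equation}{section}

\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Win}{W_{\mathrm{in}}}
\newcommand{\Wout}{W_{\mathrm{out}}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}

\title[Tangent bundles of semianalytic sets]
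{Tangent bundles of semianalytic sets and\break the recognition of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which of the spaces of real and complex analytic geometry have a
well-behaved diffeological tangent bundle. A locally closed semianalytic set is
diffeomorphic to a manifold as soon as it is filtered in the sense of Christensen
and Wu, or elastic in the sense of Blohmann, or has a locally trivial internal
tangent bundle. For a complex variety, these conditions hold exactly when the
normalization is nonsingular and bijective. In particular, the diffeological form
of the Lipman--Zariski conjecture is true. We also describe the filtered germs of
arbitrary orbit spaces and leaf spaces.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Much of the appeal of diffeology is that it puts singular spaces on the same
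footing as manifolds. Any subset $X$ of $\R^N$ has internal tangent spaces
$T_x(X)$, and these assemble into Hector's bundle $T^H X$~\cite{He} and the bundle
$T^{dvs} X$ of~\cite{CW1}. These objects behave badly in general, so one looks for
conditions under which they can be used. Christensen and Wu~\cite{CW2} introduced
\dfn{filtered} spaces, for which the two bundles agree and the tangent sequence of
a diffeological bundle is short exact. Blohmann~\cite{Bl} introduced \dfn{elastic}
spaces in order to obtain Lie brackets and a Cartan calculus, and these have become
a setting for Lie theory~\cite{Mi}. A third natural condition is that the tangent
bundle be locally trivial.

Which singular spaces satisfy these conditions? So far, this has been approached
through examples. The union of the axes in $\R^2$ is neither filtered nor
elastic~\cite{CW2,Bl}, while manifolds with corners and cusps are listed as elastic
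in~\cite{Bl}. For orbit spaces of proper actions, Cinzori and Watts~\cite{CiW} have
computed the internal tangent spaces. We answer the question for all sets defined by
analytic equations and inequalities.

\begin{thmintro}[Theorem~\ref{th:main}]\label{th:1}
For a locally closed semianalytic subset $X$ of $\R^N$, the following are
equivalent:
\begin{enumerate}
\item $X$ is diffeomorphic to a manifold;
\item $X$ is filtered;
\item $T^H X$ is locally trivial;
\item $T^{dvs} X$ is locally trivial;
\item $X$ is elastic.
\end{enumerate}
When they hold, there is a real analytic manifold $M$ and an analytic homeomorphism
$M \to X$ which is a diffeomorphism of diffeological spaces.
\end{thmintro}

Thus none of these conditions allows a semianalytic singularity that the diffeology
can see. In particular, manifolds with boundary or corners, with the sub-diffeology,
are not elastic, contrary to~\cite[Proposition~5.1]{Bl}. Example~\ref{ex:half-line}
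confirms this directly.

In (1), ``manifold'' cannot be replaced by ``submanifold''. As Karshon, Miyamoto and
Watts observed~\cite{KMW}, a theorem of Joris~\cite{Jo} shows that the curve
$x^2 = y^3$ is diffeomorphic to $\R$. In the complex case we can say exactly when
this happens.

\begin{thmintro}[Theorem~\ref{th:complex}]\label{th:2}
A complex analytic set $X$ satisfies the conditions of Theorem~\ref{th:1} if and
only if its normalization is nonsingular and maps bijectively onto $X$. In
particular, a normal complex analytic set with locally trivial internal tangent
bundle is nonsingular.
\end{thmintro}

The last assertion is the diffeological form of the Lipman--Zariski
conjecture~\cite{Li}. The original conjecture concerns the sheaf of derivations,
and a counterexample to it has recently been announced~\cite{OA}.

Singular spaces also arise as quotients, and among these the irrational torus is
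filtered without being a manifold. The proof in~\cite{CW2} uses that germs of plots
lift uniquely to $\R$. Our third result shows that there is no other way for an
orbit space to be filtered.

\begin{thmintro}[Theorem~\ref{th:quotient} and Corollary~\ref{co:orbit}]\label{th:3}
Let $X$ be the quotient of a manifold by any group of diffeomorphisms, for example
the leaf space of a singular foliation. Then $(X,x)$ is filtered if and only if
there is a pointed plot through which every germ of a pointed plot factors uniquely.
\end{thmintro}

Two things make Theorem~\ref{th:1} difficult. The charts need not be immersions into
$\R^N$, so the inverse function theorem is not available. Moreover, plots can be
flat, so power series do not control them. We first show that each of (2)--(5)
implies a formal smoothness property, from which Artin approximation produces
analytic charts. The central step is an a priori bound for the derivatives of a curve
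in such a chart. It rests on an approximation theorem for families of arcs
(Proposition~\ref{pr:wedge}).

Section~\ref{s:background} collects definitions and classical results.
Section~\ref{s:nondegenerate} proves two approximation theorems, and
Section~\ref{s:formal} uses them to construct $M$. Theorem~\ref{th:1} is proved in
Section~\ref{s:main}, and Theorems~\ref{th:2} and~\ref{th:3} in
Section~\ref{s:complex}.

\subsection*{Conventions}
Subsets carry the sub-diffeology and quotients carry the quotient diffeology.
Topological terms for a subset of $\R^N$ refer to the subspace topology unless we
write ``$D$-open''. Different components of a manifold may have different dimensions.
``Analytic'' means real analytic. We write $\hat p$ for the Taylor series of $p$ at
$0$, and call $p$ \dfn{flat} if $\hat p = 0$. For a curve $c$, we write $j^k c$ for
its Taylor polynomial of degree $k$ at $0$, and $|j^k c|$ for the largest norm of a
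coefficient. Domains of germs are shrunk without comment.

\section{Background}\label{s:background}

General facts about diffeological spaces can be found in~\cite{IZ}.

\subsection{Internal tangent spaces and bundles}\label{ss:tangent}

The objects of the germ category $\cG(X,x)$ are the pointed plots
$p : (U,0) \to (X,x)$. A morphism from $p$ to $q$ is a smooth pointed germ $b$ with
$p = q \circ b$. If one exists, we say that $p$ \dfn{factors through} $q$. The
\dfn{internal tangent space} $T_x(X)$ is the colimit of the vector spaces $T_0(U)$
over $\cG(X,x)$, and we write $p_* : T_0(U) \to T_x(X)$ for the canonical maps.

Following~\cite{CW2}, $(X,x)$ is \dfn{weakly filtered} if any two pointed plots
factor through a third. It is \dfn{filtered} if, in addition, any two parallel
morphisms become equal after composition with a further morphism. The space $X$ is
filtered if it is so at every point. We will use the following consequence
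of~\cite[Remark~4.8]{CW2}:
\begin{equation}\label{eq:kill}
\parbox{0.8\textwidth}{if $(X,x)$ is filtered, then every pointed plot $p$ can be
written as $q \circ b$ with $Db(0)$ vanishing on $\ker p_*$.}
\end{equation}

A plot $P(u,t)$ of $X$, with $t \in \R$, determines a family of tangent vectors
$u \mapsto \partial_t P(u,0)$. Such a family is a plot of both $T^H X$ and
$T^{dvs} X$. Conversely, by~\cite[Remark~4.7]{CW1}, a plot of either bundle lying
over a plot $q$ of $X$ is locally a finite sum
\begin{equation}\label{eq:sum}
u \longmapsto \sum_i \partial_t P_i(u,0), \qquad\text{with } P_i(u,0) = q(u).
\end{equation}
(Scalar factors are absorbed by rescaling $t$.) We call either bundle
\dfn{locally trivial} if each point has a $D$-open neighbourhood $A$ over which the
bundle is diffeomorphic to some $A \times \R^n$ by a fiberwise linear map over $A$.

\subsection{Elastic spaces}\label{ss:elastic}

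For a diffeological space $Y$, let $\TT Y$ be the colimit, in diffeological spaces,
of the tangent bundles $TU$ over all plots $U \to Y$. Let $\TT_m Y$ be its $m$-fold
fiber power over $Y$. On manifolds, $\TT$ is the usual functor $T$. The plots of
$\TT Y$ are locally of the form $u \mapsto \partial_t P(u,0)$. By induction, the
plots of the iterate $\TT^k Y$ are locally of the form
\[
u \longmapsto \partial^k P(u,0) := \partial_{t_k} \cdots \partial_{t_1} P(u,0),
\]
with $P(u,t_1,\ldots,t_k)$ a plot of $Y$. When $Y$ is open in $\R^n$, the point
$\partial^k P(u,0)$ is the Taylor expansion of $P(u,\cdot)$ modulo
$(t_1^2,\ldots,t_k^2)$.

\begin{de}[{\cite{Bl}, in the form given in \cite{Mi}}]
A diffeological space $X$ is \dfn{elastic} if $Y = X$ and all of the spaces
$Y = \TT_{m_1} \cdots \TT_{m_k} X$ satisfy the following, for every $m$:
\begin{enumerate}
\item[(E1)] the natural map $\colim_{U \to Y} \TT_m U \to \TT_m Y$ is a
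diffeomorphism;
\item[(E2)] $\partial_s \partial_t P \mapsto \partial_t \partial_s P$ is a
well-defined smooth map $\TT^2 Y \to \TT^2 Y$;
\item[(E3)] the map $\TT Y \to \TT^2 Y$ sending $v$ to $\partial_s(sv)$ is an
induction;
\item[(E4)] the natural map $\TT(\TT_m Y) \to (\TT^2 Y)^m$ is injective.
\end{enumerate}
\end{de}

We use only these axioms, and none of the theorems announced in~\cite{Bl}.

\subsection{Semianalytic sets}

From here until the end of Section~\ref{s:main}, $X$ is a subset of $\R^N$ which,
near each of its points, is a finite union of sets
$\{\lambda_1 \geq 0, \ldots, \lambda_l \geq 0\}$ with the $\lambda_i$ analytic. Every
locally closed semianalytic set has this form~\cite[Section~2]{BM}, as does every
analytic subset of an open set.

By \dfn{definable} we mean globally subanalytic. We will need four classical results.
\begin{enumerate}
\item[(A1)] A definable family of non-empty sets indexed by $s \in (0,\varepsilon)$
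has a selection given, for small $s$, by convergent Puiseux series, possibly with
poles. In particular, if $y$ is in the closure of a definable set $Z$, there is an
analytic curve $c$ with $c(0) = y$ and $c(s) \in Z$ for small $s > 0$~\cite{vdD,DM}.
\item[(A2)] (\L ojasiewicz) If $a$ and $b$ are continuous definable functions on a
compact set and $b^{-1}(0) \subseteq a^{-1}(0)$, then $|a| \leq C|b|^\alpha$ for some
$C$ and some rational $\alpha > 0$~\cite[Theorem~6.4]{BM}.
\item[(A3)] (Artin) A formal solution of a finite system of analytic equations
agrees with a convergent solution to any prescribed order~\cite{Ar}.
\item[(A4)] Let $a_1,\ldots,a_l \in \R[[u_1,\ldots,u_m]]$. Suppose that there is no
formal curve $c$ through $0$ such that every $a_i \circ c$ is non-zero with positive
leading coefficient. Then there is an identity
\[
(a_1 \cdots a_l)^{2d} + \sum_{J \subseteq \{1,\ldots,l\}} \sigma_J \prod_{i \in J} a_i = 0,
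\]
in which each $\sigma_J$ is a sum of squares of formal series.
\end{enumerate}
For (A4), the formal curve selection lemma~\cite[Section~VII.4]{ABR} shows that the
$a_i$ are not simultaneously positive at any point of the real spectrum. The
abstract Positivstellensatz~\cite[Proposition~4.4.1]{BCR} then gives the identity.

\section{Non-degenerate plots}\label{s:nondegenerate}

This section contains two approximation results for plots that are not infinitely
tangent to the singularities of $X$. No hypothesis on the tangent spaces is needed.

\begin{de}
A \dfn{presentation} of $X$ near $x$ consists of analytic functions
$f = (f_1,\ldots,f_r)$ and $h$ on a neighbourhood of $x$ in $\R^N$ such that $h$ is
an analytic multiple of an $r \times r$ minor of $Df$, and $X \cap \{h \neq 0\}$ is
an open and closed subset of $\{f = 0,\ h \neq 0\}$. A pointed plot $p$ is
\dfn{non-degenerate} if $h \circ p$ is not flat for some presentation near $p(0)$.
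\end{de}

We allow $r = 0$, in which case the minor is $1$. If $h \circ p$ is not flat, then it
is non-zero on a dense subset of a neighbourhood of $0$, and so $f \circ p = 0$ near
$0$. Moreover, $p$ is then non-degenerate at all nearby points.

\begin{lem}\label{le:exists}
There is a non-degenerate curve at every point $x$ of $X$.
\end{lem}

\begin{proof}
Let $I$ be the ideal of analytic germs at $x$ that vanish on $X$, and let $\fp$ be a
minimal prime of $I$, of height $r$. Since $I$ is radical, $I$ and $\fp$ agree after
localizing at $\fp$. By the Jacobian criterion~\cite[Section~II.4]{Ru}, this localized
ideal is generated by elements $f_1,\ldots,f_r \in \fp$ that have an $r \times r$
Jacobian minor $\delta \notin \fp$. Choose $e \notin \fp$ with
$e\fp \subseteq I \cap (f_1,\ldots,f_r)$. Let $h$ be the product of $e$, $\delta$ and
those functions $\lambda_i$ in a description of $X$ which are not in $\fp$.

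Near $x$, the map $f$ vanishes on $X \cap \{h \neq 0\}$. On $\{f = 0,\ h \neq 0\}$,
each $\lambda_i$ vanishes either everywhere or nowhere, so membership in $X$ is
locally constant. Thus $(f,h)$ is a presentation. Since $h \notin I$, (A1) gives an
analytic curve $c$ through $x$ with $c(t) \in X \cap \{h \neq 0\}$ for $t > 0$. The
curve $t \mapsto c(t^2)$ is a non-degenerate plot.
\end{proof}

For the rest of the section, take $x = 0$ and fix a presentation $(f,h)$. Write
$\xi = (\xi',\xi'') \in \R^{N-r} \times \R^r$, where the minor in question is
$\det(\partial f/\partial \xi'')$. The next lemma is a version of Tougeron's implicit
function theorem~\cite{To}.

\begin{lem}\label{le:tougeron}
There are analytic germs $S, \zeta : (\R^N \times \R^N,0) \to (\R^N,0)$ with
$S(\xi,0) = \xi$ and $\zeta(\xi,0) = 0$ such that
\[
f(S(\xi,z)) = f(\xi) + h(\xi)^2 z'' \qquad\text{and}\qquad
S(\xi,\zeta(\xi,w)) = \xi + h(\xi)^2 w,
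\]
and such that $h(S(\xi,z))$ is a unit times $h(\xi)$.
\end{lem}

\begin{proof}
Let $\Psi(\xi) = (\xi',f(\xi))$. A multiple $\Lambda$ of the adjugate of $D\Psi$
satisfies $D\Psi\,\Lambda = \Lambda\,D\Psi = h \cdot \mathrm{Id}$. By Taylor's formula,
\[
\Psi\bigl(\xi + h(\xi)\Lambda(\xi)v\bigr) = \Psi(\xi) + h(\xi)^2 Z(\xi,v),
\]
with $Z$ analytic and $Z(\xi,v) = v + O(|v|^2)$. Solve $z = Z(\xi,v)$ for
$v = v(\xi,z)$. Then $S(\xi,z) = \xi + h(\xi)\Lambda(\xi)v(\xi,z)$ and
$\zeta(\xi,w) = Z(\xi,D\Psi(\xi)w)$ satisfy the two equations. The formula for $S$
gives $h(S(\xi,z)) = h(\xi)(1 + O(|z|))$.
\end{proof}

\begin{prop}\label{pr:analytic}
For every non-degenerate pointed plot $p$ of $X$, there is an analytic pointed plot
$\tilde p$ of $X$ in the same variables with $\tilde p_* = p_*$.
\end{prop}

\begin{proof}
Let $\mu$ be the order of $h \circ p$ at $0$. Near $0$, the complement of $X$ is a
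finite union of sets $\{\lambda_1 > 0,\ldots,\lambda_l > 0\}$. For each such set, the
series $a_i = \lambda_i \circ \hat p$ satisfy the hypothesis of (A4), since every
formal curve is the Taylor series of a smooth curve and $p$ lands in $X$. Regard the
resulting identities as analytic equations whose unknowns are $\hat p$ and the series
being squared. By (A3), there is a convergent solution whose first component
$\tilde p$ satisfies $\tilde p - p = O(|u|^{2\mu+2})$. The identities prevent
$\tilde p$ from meeting the complement of $X$, so it is a plot of $X$.

It suffices to check that $\tilde p_*(e) = p_*(e)$ when $h(p(te))$ has order $\mu$,
since such vectors $e$ span. Put $\gamma(t) = p(te)$ and
$\tilde\gamma(t) = \tilde p(te)$. Then $\tilde\gamma = \gamma + h(\gamma)^2 w$ with $w$
smooth and $w = O(t^2)$. Hence $\tilde\gamma = S(\gamma,z)$ with $z = O(t^2)$. Both
curves are non-degenerate, so $f$ vanishes on them, and therefore $z'' = 0$.

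Consider $Q(t,z') = S(\gamma(t),(z',0))$. For small $t \neq 0$, the map $Q(t,\cdot)$
sends a fixed ball into $\{f = 0,\ h \neq 0\}$ and its center into $X$. So it sends
the whole ball into $X$. Since $X$ is locally closed, $Q$ is a plot of $X$. The curves
$\gamma$ and $\tilde\gamma$ factor through $Q$ via $(t,0)$ and $(t,z'(t))$, which have
the same derivative at $0$.
\end{proof}

The second result concerns one-parameter families of arcs. Let
$\cA = \bigcup_{d \geq 1} \R\{s^{1/d},t\}$ be the ring of convergent series in $t$ and
a root of $s$. The finite-dimensional system $\Phi = 0$ used below is a form of the
model for arc spaces due to Grinberg--Kazhdan and Drinfeld~\cite{GK,Dr}.
See~\cite{Ng} for its use in curve selection lemmas. We need an estimate in $t$ alone
that is uniform in the family. To get it, we correct the family at the zeros of $h$,
one scale at a time.

\begin{prop}\label{pr:wedge}
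Let $\gamma$ be a pointed curve in $X$ such that $h \circ \gamma$ has finite order
$\mu$. For every $L \geq 1$ there is a $K$ with the following property. If
$B \in \cA^N$ satisfies
\begin{equation}\label{eq:wedge}
B(0,t) \equiv \hat\gamma \pmod{t^{2\mu+1}} \qquad\text{and}\qquad h(B(s,0)) \neq 0,
\end{equation}
and $f(B) \equiv 0 \pmod{t^K}$, then there is a $\tilde B \in \cA^N$ with
$f(\tilde B) = 0$ and $\tilde B \equiv B \pmod{t^L}$.
\end{prop}

\begin{proof}
If $B$ satisfies~\eqref{eq:wedge}, then $h(B)$ is a unit times a Weierstrass
polynomial $W$ of degree $\mu$ in $t$. The roots of $W$ are complex Puiseux series in
$s$, and their valuations are positive and finite. Say that $B$ has \emph{type}
$(K,d)$ if it satisfies~\eqref{eq:wedge} and there is a factorization $W = W_1 W_2$
into Weierstrass polynomials in $\cA$ such that
\begin{itemize}
\item $\deg W_1 \leq d$;
\item every root of $W_2$ has smaller valuation than every root of $W_1$;
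\item $t^K W_2^2$ divides $f(B)$.
\end{itemize}
The family in the statement has type $(K,\mu)$, with $W_2 = 1$. If $B$ has type
$(L,0)$, then $f(B) = h(B)^2 z''$ with $z''$ divisible by $t^L$, and
$\tilde B = S(B,(0,-z''))$ is as required. So the proposition follows from $\mu$
applications of the following claim.

\smallskip
\emph{For every $K' \geq 1$ there is a $K \geq K'$ such that each $B$ of type $(K,d)$,
with $1 \leq d \leq \mu$, is congruent modulo $t^{K'}$ to a family of type
$(K',d-1)$.}
\smallskip

For $a \in \R^\mu$ and $b \in (\R^N)^{2\mu}$, put
$W_a = t^\mu + \sum_{i<\mu} a_i t^i$ and $B_b = \sum_{i<2\mu} b_i t^i$. Define $b^0$ by
$B_{b^0} = j^{2\mu-1}\gamma$. Let $\Phi(a,b)$ be the list of coefficients of the
remainders in the Weierstrass division of $h(B_b)$ by $W_a$ and of $f(B_b)$ by
$W_a^2$. Then $\Phi$ is analytic near $(0,b^0)$ and vanishes at that point. By (A2),
\[
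\dist\bigl((a,b),\Phi^{-1}(0)\bigr) \leq C\,|\Phi(a,b)|^\alpha
\]
near $(0,b^0)$, where $\alpha$ depends only on $f$, $h$ and $\gamma$. Choose
$K \geq K'$ so that
\[
\kappa := \alpha(K - 2\mu) > 2\mu(K' + \mu).
\]

Let $B$ have type $(K,d)$. We may assume that $W_1 \neq 1$. Let $v$ be the least
valuation of a root of $W_1$. Write $W = W_{a(s)}$ and $B = B_{b(s)} + W^2 E$ with
$E \in \cA^N$, so that $(a(0),b(0)) = (0,b^0)$. Then $\Phi(a(s),b(s))$ lists the
coefficients of the remainders of $h(B)$ modulo $W$ and of $f(B)$ modulo $W^2$. The
first remainder is zero.

To estimate the second, substitute $t = s^v \tau$. This turns $W_1$ into a power of
$s$ times a monic polynomial in $\tau$ whose coefficients have non-negative
valuation. Hence the remainder of $t^K$ modulo $W_1^2$ is divisible by
$s^{(K-2\mu)v}$. Since $t^K W_2^2$ divides $f(B)$, the same is true of the remainder
of $f(B)$ modulo $W^2$.

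By the inequality above and (A1), there is a Puiseux solution $(a^*,b^*)$ of
$\Phi = 0$ which is congruent to $(a,b)$ modulo $s^{\kappa v}$. Put $W^* = W_{a^*}$ and
$B^* = B_{b^*} + (W^*)^2 E$. Then
\[
W^* \mid h(B^*), \qquad (W^*)^2 \mid f(B^*), \qquad s^{\kappa v} \mid B^* - B.
\]

The number of roots of $W$ of valuation greater than $v$ is the least index $i$ that
minimizes $\val(a_i) + iv$, where $a_\mu = 1$. The minimum is at most
$\mu v < \kappa v$, so this number is the same for $W^*$. Let $\Win$ be the factor of
$W$ whose roots are those of valuation greater than $v$. Let $\Wout$ be the factor of
$W^*$ whose roots are those of valuation at most $v$. Both are real, their degrees add
up to $\mu$, and $\deg \Win < \deg W_1$.

We now combine $B$ at the roots of $\Win$ with $B^*$ at the roots of $\Wout$. The
resultant of $t^{K'}\Win$ and $\Wout^2$ is a product of at most $2\mu(K'+\mu)$
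differences of roots, each of valuation at most $v$. So its valuation is less than
$\kappa v$. As the resultant lies in the ideal generated by the two polynomials, there
are $P, P^* \in \cA^N$ with $P(0,t) = 0$ such that
\[
B^+ := B + t^{K'}\Win P = B^* + \Wout^2 P^*.
\]
The family $B^+$ agrees with $B$ at $s = 0$ and at $t = 0$, so it
satisfies~\eqref{eq:wedge}. The polynomial $\Wout$ is coprime to $t\Win$ in a
factorial ring $\R\{s^{1/m},t\}$ containing all of the data. Since $h(B^+)$ is
divisible by $\Win$ and by $\Wout$, its Weierstrass polynomial is $\Win\Wout$.
Similarly, $f(B^+)$ is divisible by $t^{K'}\Wout^2$. Thus $B^+$ has type $(K',d-1)$.
\end{proof}

\section{Formally smooth sets}\label{s:formal}

Here we isolate a property shared by conditions (2)--(5) of Theorem~\ref{th:1}, and
use it to build the manifold $M$. We say that a pointed plot $q$ \dfn{factors
formally} through $p$ if $\hat q = \hat p \circ g$, as series with values in $\R^N$,
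for some formal series $g$ with $g(0) = 0$.

\begin{de}
The set $X$ is \dfn{formally smooth} if the following hold for the pointed plots at
each of its points $x$:
\begin{enumerate}
\item[(F1)] every finite subset of $T_x(X)$ lies in the image of $p_*$ for some
non-degenerate $p$;
\item[(F2)] if $p_*$ is injective and $p \circ c_1 = p \circ c_2$ for curves $c_1$ and
$c_2$ through $0$, then $c_1 - c_2$ is flat;
\item[(F3)] if $p_*$ is bijective, then every pointed plot factors formally through
$p$.
\end{enumerate}
A \dfn{chart} at $x$ is an analytic pointed plot $\phi$ with $\phi_*$ bijective.
\end{de}

Throughout this section, $X$ is formally smooth. We note first that
\begin{equation}\label{eq:onto}
\text{if $p_*$ is surjective, then $p$ is non-degenerate.}
\end{equation}
Indeed, apply (F3) to the restriction of $p$ to a complement of $\ker p_*$. It shows
that the curve of Lemma~\ref{le:exists} factors formally through $p$.

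\begin{prop}\label{pr:chart}
There is a chart at every point $x$. Every analytic pointed plot at $x$ factors
analytically through any such chart. Every chart restricts to a homeomorphism from a
ball $\Omega$ onto an open neighbourhood of $x$ in $X$.
\end{prop}

\begin{proof}
An analytic plot $p$ with $p_*$ injective is injective near $0$. Otherwise (A1),
applied to $\{(w,w') \mid w \neq w',\ p(w) = p(w')\}$, would give two distinct analytic
curves contradicting (F2). So the domain of such a plot has dimension at most $N$. By
(F1), Proposition~\ref{pr:analytic} and restriction to a linear subspace, every
finite-dimensional subspace of $T_x(X)$ is the image of $p_*$ for such a plot. Hence
$\dim T_x(X) \leq N$, and a chart exists.

Let $\phi$ be a chart. The second assertion follows from (F3) and (A3). Choose a closed
ball $D$ on which $\phi$ is injective, so that $\phi$ is a homeomorphism from $D$ to
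$\phi(D)$. If $\phi(D)$ were not a neighbourhood of $x$ in $X$, then (A1) would give an
analytic curve $c$ through $x$ with $c(t) \in X \setminus \phi(D)$ for $t > 0$. But the
analytic plot $c(t^2)$ factors through $\phi$, which is a contradiction.
\end{proof}

We always take $\Omega$ so small that $\phi$ is analytic and injective near its
closure. By (A2), there is then a $\beta > 0$ with
\begin{equation}\label{eq:holder}
|w - w'| \leq C\,|\phi(w) - \phi(w')|^\beta \qquad\text{for } w, w' \in \Omega.
\end{equation}

\begin{lem}\label{le:symmetric}
Let $O \subseteq \R^N$ be an open set in which $X \cap O$ is closed. If an analytic map
from a ball to $O$ sends a non-empty open set into $X$, then its image is contained in
$X$.
\end{lem}

\begin{proof}
By moving along segments that start in the given open set, we reduce to the following
statement: an analytic curve $c$ which lies in $X$ for small $t \geq 0$ also lies in $X$
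for small $t < 0$. To prove it, write $c(t^2) = \phi(g(t))$ with $\phi$ a chart at
$c(0)$ and $g$ analytic. Since $\phi$ is injective, $g$ is even, so $g(t) = g_0(t^2)$
with $g_0$ analytic. Then $c = \phi \circ g_0$ near $0$.
\end{proof}

We can now prove the a priori bound.

\begin{prop}\label{pr:bound}
Let $\phi$ be a chart at $x$, let $\gamma$ be a pointed curve at $x$ which is
non-degenerate for the presentation $(f,h)$, and let $k \geq 1$. Then there are
$K \geq k$, a constant $C$ and an open neighbourhood $\cN$ of $j^K\gamma$ such that
\[
h(\phi(G(0))) \neq 0 \quad\text{and}\quad j^K(\phi \circ G) \in \cN
\qquad\Longrightarrow\qquad |j^k G| \leq C
\]
for every smooth or formal curve $G$ with $G(0) \in \Omega$.
\end{prop}

\begin{proof}
Take $x = 0$, and let $\mu$ be the order of $h \circ \gamma$. Choose $L > k/\beta$, and
then choose $K \geq \max(k,L,2\mu)$ as in Proposition~\ref{pr:wedge}.

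Suppose that no $C$ and $\cN$ work. Then for each $s > 0$ there is a polynomial $G$ of
degree at most $K$ with $h(\phi(G(0))) \neq 0$,
$|j^K(\phi \circ G) - j^K\gamma| < s$ and $|j^k G| > 1/s$. These conditions are
definable. Apply (A1) and replace $s$ by a power. We obtain a family
\[
G(s,t) = \sum_{i \leq K} G_i(s)\,t^i
\]
with meromorphic coefficients, in which $G_0(s) \to 0$ and some $G_i$ with $i \leq k$
has a pole at $0$. The coefficients of $B(s,\cdot) = j^K(\phi \circ G(s,\cdot))$ are
meromorphic and bounded. So $B$ is analytic, and $B(0,\cdot) = j^K\gamma$.

For small $s > 0$, the point $B(s,0)$ lies in $X \cap \{h \neq 0\}$. Hence
$f(\phi(G(s,t))) = 0$ for $t$ near $0$, and therefore $t^K$ divides $f(B)$.
Proposition~\ref{pr:wedge} gives $\tilde B \equiv B \pmod{t^L}$ with $f(\tilde B) = 0$.
Replacing $s$ by a power again, we may assume that $\tilde B$ is analytic.

By the definition of a presentation, $\tilde B$ sends a neighbourhood of $(s,0)$ into
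$X$ for each small $s > 0$. So $\tilde B$ is a pointed plot, by
Lemma~\ref{le:symmetric}, and $\tilde B = \phi \circ \tilde G$ with $\tilde G$ analytic.
For fixed small $s > 0$, \eqref{eq:holder} gives
$G(s,t) - \tilde G(s,t) = O(|t|^{\beta L})$. Thus $G_0,\ldots,G_k$ are Taylor
coefficients of $\tilde G$ and have no poles, which is a contradiction.
\end{proof}

A \dfn{formal lift} of a curve $c$ in $\phi(\Omega)$ is a formal curve $G$ with
$G(0) \in \Omega$ and $\phi \circ G = \hat c$. By~\eqref{eq:holder}, it is unique if it
exists. Bounds on formal lifts give differentiability, as in the classical converse to
Taylor's theorem.

\begin{lem}\label{le:taylor}
Let $\phi$ be a chart at $x$, let $p$ be a pointed plot at $x$, and put
$g = \phi^{-1} \circ p$. Fix a vector $e$ and integers $k \geq 1$ and $L \geq k/\beta$.
Suppose that, for $u$ in a dense subset of a neighbourhood of $0$, the curve
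$t \mapsto p(u+te)$ has a formal lift $G_u$, and that $|j^L G_u|$ is bounded. Then the
distributional derivative $\partial_e^k g$ is bounded near $0$.
\end{lem}

\begin{proof}
By Taylor's formula, $p(u+te) - \phi(j^L G_u(t)) = O(|t|^{L+1})$, uniformly for small
$t$ and small $u$ in the dense set. By~\eqref{eq:holder},
$g(u+te) - j^L G_u(t) = O(|t|^k)$ uniformly. Therefore
\[
\Bigl|\sum_{i=0}^k (-1)^{k-i}\binom{k}{i}\, g(u+ite)\Bigr| \leq C\,|t|^k.
\]
Since $g$ is continuous, this holds for all small $u$. Now divide by $t^k$ and let
$t \to 0$.
\end{proof}

\begin{thm}\label{th:manifold}
If $X$ is formally smooth, then there are an analytic manifold $M$ and an analytic
homeomorphism $\iota : M \to X$ such that:
\begin{enumerate}
\item $\iota$ induces isomorphisms on all internal tangent spaces;
\item if $p$ is a pointed plot of $X$ with $p_*$ surjective, then $\iota^{-1} \circ p$
is smooth near $0$.
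\end{enumerate}
\end{thm}

\begin{proof}
We first show that a chart $\phi$ induces an isomorphism on tangent spaces at every
$w'$ near $0$. By~\eqref{eq:onto}, some curve $\gamma(t) = \phi(te)$ is non-degenerate.
Apply Proposition~\ref{pr:bound} to it with $k = 1$, and let $w'$ be so small that
$j^K(\phi(w'+te)) \in \cN$. Choose a chart $\psi$ at $\phi(w')$. By
Proposition~\ref{pr:chart}, $\phi = \psi \circ \sigma$ near $w'$, where $\sigma$ is an
analytic homeomorphism between open sets, necessarily of the same dimension.

For a dense set of $w$ near $w'$, the derivative $D\sigma(w)$ is invertible and
$h(\phi(w)) \neq 0$. For such $w$ and any vector $v$, the curve
\[
G(t) = \sigma^{-1}\bigl(\sigma(w+te) + tv\bigr)
\]
is smooth near $0$, and $\phi(G(t)) = \psi(\sigma(w+te) + tv)$. The $K$-jet of the last
curve lies in $\cN$ when $(w,v)$ is in a fixed neighbourhood of $(w',0)$. Hence
$|e + D\sigma(w)^{-1}v| \leq C$ there. Thus $D\sigma(w)^{-1}$ stays bounded as
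$w \to w'$, so $D\sigma(w')$ is invertible. This proves the assertion.

Shrink each chart so that, after translation, it is a chart at every point of its
image. By Proposition~\ref{pr:chart}, the transition maps are analytic. So the charts
make the topological space $X$ into an analytic manifold $M$, and the identity map
$\iota$ satisfies (1).

By~\eqref{eq:onto}, it suffices to prove (2) for non-degenerate $p$. Such a plot is
non-degenerate at all nearby points. So it is enough to show that for each $l$, the map
$g = \phi^{-1} \circ p$ is $C^l$ on some neighbourhood of $0$.

Choose a basis $e_1,\ldots,e_m$ such that each $h(p(te_i))$ is not flat. By (1) and
(F3), the curves $t \mapsto p(u+te_i)$ have formal lifts. For any $L$,
Proposition~\ref{pr:bound} bounds the $L$-jets of these lifts for all small $u$ with
$h(p(u)) \neq 0$, and such $u$ are dense. By Lemma~\ref{le:taylor}, $\partial_{e_i}^k g$
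is bounded near $0$, for each $i$ and $k$. For even $k$, the operator
$\sum_i \partial_{e_i}^k$ is elliptic, so $g$ lies in the Sobolev space $H^k$ near $0$.
Taking $k > l + m/2$ completes the proof.
\end{proof}

\section{Filtered sets, vector bundles and elastic sets}\label{s:main}

We treat the three hypotheses in turn. In each case we verify (F1)--(F3), and then show
that the smooth bijection $\iota$ of Theorem~\ref{th:manifold} has a smooth inverse.

\begin{prop}\label{pr:filtered}
If $X$ is filtered, then it is formally smooth and $\iota$ is a diffeomorphism.
\end{prop}

\begin{proof}
Any finite family of pointed plots factors through a single one. Including a
non-degenerate curve in the family gives (F1).

In the situation of (F2), we can write $p = Q \circ b$ with $b \circ c_1 = b \circ c_2$.
Since $p_*$ is injective, $b$ is an immersion at $0$, and so $c_1 = c_2$ near $0$.

For (F3), let $p_*$ be bijective and let $q$ be a pointed plot. We construct homogeneous
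polynomials $g_k$ of degree $k \geq 1$ such that, for each $k \geq 0$, there are
factorizations
\[
q = Q \circ a \quad\text{and}\quad p = Q \circ b \qquad\text{with}\quad
a - b \circ (g_1 + \cdots + g_k) = O(|u|^{k+1}).
\]
It then follows that $\hat q = \hat p \circ \sum_k g_k$. The case $k = 0$ holds because
$X$ is weakly filtered. Given the case $k-1$, let $H$ be the term of degree $k$ in the
error, and put $g_k = (p_*)^{-1} Q_* H$. After adding $g_k$, the term of degree $k$ in
the error is $H - Db(0)g_k$, which takes values in $\ker Q_*$. By~\eqref{eq:kill}, we
have $Q = Q' \circ d$ with $Dd(0)$ vanishing on $\ker Q_*$. Replacing $(Q,a,b)$ by
$(Q',d \circ a,d \circ b)$ gives the case $k$.

Finally, any pointed plot $q$ and a chart factor through a common plot $Q$. Then $Q_*$
is surjective, so $\iota^{-1} \circ q$ is smooth near $0$ by Theorem~\ref{th:manifold}.
\end{proof}

\begin{prop}\label{pr:trivial}
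If $T^H X$ or $T^{dvs} X$ is locally trivial, then $X$ is formally smooth and $\iota$ is
a diffeomorphism.
\end{prop}

\begin{proof}
Trivialize the bundle over a $D$-open neighbourhood $A$ of $x$, and so identify $T_y(X)$
with $\R^n$ for $y \in A$. The tangent map of a plot $p$ of $A$ is then a smooth
matrix-valued function $\theta_p(u)$, with $\theta_p(0) = p_*$.

We claim that every pointed plot $q$ factors through a plot $Q$ with $Q_*$ surjective.
If $v$ is not in the image of $q_*$, write the plot $u \mapsto (q(u),v)$ in the
form~\eqref{eq:sum}. Then $q$ factors through each $P_i$, and some $(P_i)_*$ has larger
rank than $q_*$. Repeating this at most $n$ times proves the claim. Applied to a
non-degenerate curve, the claim gives (F1). Once (F2) and (F3) are known, it also shows
that $\iota^{-1}$ is smooth.

In the situation of (F2), $\theta_p$ has a smooth left inverse $\Lambda$ near $0$. Both
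$c_1$ and $c_2$ solve the equation $c'(t) = \Lambda(c(t))\,\theta_{p \circ c_1}(t)$ with
$c(0) = 0$, so they agree.

For (F3), the claim allows us to assume that $q_*$ is surjective. For a smooth function
$F$ on $A$ and $v \in \R^n$, let $D_v F(y)$ be the derivative of $F$ along
$v \in T_y(X)$. By~\eqref{eq:sum}, $D_v F$ is again smooth on $A$. Choose a linear map
$\rho$ such that $(\theta_q(u),\rho)$ is invertible for small $u$. Let $E_q(v,z)$ be the
value at time $1$ of the integral curve through $0$ of the vector field
$u \mapsto (\theta_q(u),\rho)^{-1}(v,z)$. Then $E_q$ is a local diffeomorphism at $0$.
The derivative of $F \circ q$ along this vector field is $(D_v F) \circ q$, so
\[
\frac{d^k}{dt^k}\Big|_{t=0} F\bigl(q(E_q(tv,tz))\bigr) = (D_v^k F)(x).
\]
Taking for $F$ the coordinates of $\R^N$, we see that the Taylor series of
$q(E_q(v,z))$ depends on neither $z$ nor $q$. In particular, it is equal to the Taylor
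series of $p(E_p(v))$. Thus $q$ factors formally through $p$.
\end{proof}

Now suppose that $X$ is elastic, and let $Y = \TT^k X$ for some $k \geq 0$. By (E1),
finitely many vectors in a fiber $\TT_y Y$ can be represented at one point of one plot,
and sums computed there do not depend on the choice. So $\TT_y Y$ is a vector space,
and all tangent maps are linear. Since any two vectors are represented together, the
colimit of sets defining $\TT_y Y$ is also the colimit of vector spaces. That is,
$\TT_y Y = T_y(Y)$.

The next lemma is a pointwise form of one of Rosick\'y's axioms for a tangent
structure~\cite{Ro}. We write $\pi : \TT Y \to Y$ for the projection.

\begin{lem}\label{le:exact}
Let $X$ be elastic, $Y = \TT^k X$ and $\xi \in \TT_y Y$. Put
$\ell(v) = \partial_s(\xi + sv)$. Then
\[
0 \longrightarrow \TT_y Y \xrightarrow{\ \ell\ } \TT_\xi(\TT Y)
\xrightarrow{\ \pi_*\ } \TT_y Y \longrightarrow 0
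\]
is an exact sequence of vector spaces.
\end{lem}

\begin{proof}
By representing $\xi$ and two further vectors in one plot, we see that $\ell$ is linear,
that $\pi_* \circ \ell = 0$ and that $\pi_*$ is surjective.

Suppose that $\ell(v) = 0$. By (E4), the curve $s \mapsto (\xi+sv,\xi)$ in $\TT_2 Y$ has
zero velocity at $0$. Subtraction $\TT_2 Y \to \TT Y$ is smooth by (E1), so
$s \mapsto sv$ has zero velocity as well. By (E3), $v = 0$.

For exactness in the middle, consider a plot $p$ of $Y$ and vectors $a$ and $b$ at a
point $u$ of its domain, with $p_* b = \xi$. Put
\[
\omega(p,a,b) = \partial_s \partial_t\, p(u + sa + tb) \in \TT_\xi(\TT Y).
\]
Every element of $\TT_\xi(\TT Y)$ has this form, and $\pi_*\omega(p,a,b) = p_* a$. If
$p = q \circ g$, then
\[
\omega(p,a,b) = \omega(q,g_* a,g_* b) + \ell\bigl(q_* D^2 g(u)(a,b)\bigr).
\]
So, modulo the image of $\ell$, the vector $\omega(p,a,b)$ depends only on the class of
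$(a,b)$ in $\colim \TT_2 U$. By (E1), this class is determined by $(p_* a,\xi)$. If
$p_* a = 0$, it follows that $\omega(p,a,b)$ is congruent to $\omega(p,0,b) = 0$.
\end{proof}

\begin{prop}\label{pr:elastic}
If $X$ is elastic, then it is formally smooth and $\iota$ is a diffeomorphism.
\end{prop}

\begin{proof}
Let $p : (U,0) \to (X,x)$ be a plot with $p_*$ injective. By Lemma~\ref{le:exact}, the
five lemma and induction on $k$, the tangent map of $\TT^k p$ is injective at each point
over $0$. By a second induction, $\TT^k p$ maps the part of $T^k U$ over $0$ injectively
to the part of $\TT^k X$ over $x$. The same statements hold with ``bijective'' in place
of ``injective''.

For a curve $c$, put $J^k c = \partial^k\bigl(c(t_1+\cdots+t_k)\bigr)$. In a Euclidean
space, $J^k c$ carries the same information as $j^k c$. In the situation of (F2),
injectivity gives $J^k c_1 = J^k c_2$ for all $k$, as required.

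For (F1), let $v_1,\ldots,v_m \in T_x(X)$. Choose a curve $\gamma$ and a presentation
with $(h \circ \gamma)^{(k)}(0) \neq 0$ for some $k$. By Lemma~\ref{le:exact}, each
projection $\TT^l X \to X$ is surjective on tangent spaces. So, starting with
$\xi_0 = J^k\gamma$, we can choose a tangent vector $\xi_i$ at $\xi_{i-1}$ which maps to
$v_i$, for $i = 1,\ldots,m$. Write
$\xi_m = \partial_{y_m}\cdots\partial_{y_1}\partial^k P$ for a pointed plot $P(y,t)$ of
$X$. Then $\partial_{y_i}P(0) = v_i$ and
$\partial_{t_k}\cdots\partial_{t_1}(h \circ P)(0) = (h \circ \gamma)^{(k)}(0) \neq 0$.

For (F3), let $p_*$ be bijective, and let $q(u_1,\ldots,u_m)$ be a pointed plot.
Substitute $u_i = t_{i1} + \cdots + t_{ik}$ to obtain a point of $\TT^{mk} X$. It has a
unique preimage in $T^{mk} U$ over $0$. This preimage is a tuple of polynomials in the
$t_{ij}$, taken modulo their squares. By (E2), permutations of the variables act on
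$\TT^{mk} X$. So, by uniqueness, the preimage is symmetric in $t_{i1},\ldots,t_{ik}$ for
each $i$. It therefore comes from a polynomial $g_k(u)$, unique modulo
$(u_1^{k+1},\ldots,u_m^{k+1})$.

Setting a variable equal to zero is also well-defined, as it is given by a map
$\TT^l\pi$. So uniqueness shows that the $g_k$ are the truncations of one formal series
$g$. Applying $\TT^{mk}$ to the inclusion $X \to \R^N$ gives $\hat q = \hat p \circ g$.
Thus $X$ is formally smooth.

It follows from Theorem~\ref{th:manifold}(1) that each $\TT^k\iota : T^k M \to \TT^k X$
is a smooth bijection. We use these maps to identify the underlying sets. The argument
for (F3) shows that, in a chart, $J^k c$ is the $k$-jet of the formal lift of $c$.

\smallskip
\emph{Claim. If a smooth curve $\Xi$ in $\TT^k X$ projects to a smooth curve in $M$,
then $\Xi$ is smooth in $T^k M$.}
\smallskip

This is trivial for $k = 0$. Assume it for $k$, and let $\Xi$ be such a curve in
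$\TT^{k+1} X$. Its projection $\xi$ to $\TT^k X$ is smooth in $T^k M$. Work near $s = 0$
in a chart $\Omega \subseteq \R^n$, so that $T^k\Omega$ is the product of $\Omega$ and a
vector space. Let $\Xi_i(s)$ be the tangent vector at $\xi(s)$ in the $i$th coordinate
direction of $\Omega$. The curves $\Xi,\Xi_1,\ldots,\Xi_n$ form a plot of
$\TT_{n+1}(\TT^k X)$. By (E1) and the description of plots in
Subsection~\ref{ss:elastic}, there is a plot $P(s,r,y,t)$ of $X$ with
\[
\Xi(s) = \partial_r\partial^k P(s,0,0,0) \qquad\text{and}\qquad
\Xi_i(s) = \partial_{y_i}\partial^k P(s,0,0,0)
\]
for small $s$. The vectors $\partial_{y_i}P(0)$ are the coordinate vectors of the chart,
so $P_*$ is surjective. By Theorem~\ref{th:manifold}, $P$ is smooth into $M$ near $0$.
This proves the claim.

\smallskip
Now let $q$ be any smooth curve in $X$. Let $\phi$ be a chart at $q(0)$, put
$g = \phi^{-1} \circ q$, and let $G_u$ be the formal lift of $t \mapsto q(u+t)$. We show
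that $|j^k G_u|$ is bounded near $u = 0$ for each $k$, using a standard construction of
curves from~\cite{Bo,KM}. If it is not, choose $u_i \to 0$ with $|g(u_i)| \leq 2^{-i}$
and $|j^k G_{u_i}| \geq 2^{i^2}$, for all large $i$.

Let $I_i = [\frac{1}{2i+1},\frac{1}{2i}]$, with midpoint $s_i$. Interpolating with
rescaled copies of a fixed smooth step function gives a smooth curve $w$ in $\Omega$
which equals $g(u_i)$ on $I_i$ and vanishes for $s \leq 0$. Let $\chi_i$ be a rescaled
bump function supported in $I_i$, with $\chi_i(s_i) = 1$. Put
\[
P(s,t) = \phi(w(s)) + \sum_i \Bigl( q\bigl(u_i + 2^{-i}\chi_i(s)\,t\bigr) - q(u_i) \Bigr).
\]
The $i$th term has $C^l$ norm $O(2^{-i} i^{2l})$ for $|t| \leq 1$, so $P$ is smooth. It
equals $q(u_i + 2^{-i}\chi_i(s)t)$ when $s \in I_i$ and $\phi(w(s))$ otherwise, so it is
a plot of $X$. By the claim, $s \mapsto J^k(P(s,\cdot))$ is smooth in $T^k M$, and hence
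bounded near $0$. At $s_i$, it is the $k$-jet of $G_{u_i}(2^{-i}t)$. So
$|j^k G_{u_i}| = O(2^{ik})$, which is a contradiction.

By Lemma~\ref{le:taylor}, $g$ is $C^l$ near $0$ for every $l$. The same argument applies
at each point, so $\iota^{-1} \circ q$ is smooth. By Boman's theorem~\cite{Bo}, a
function on an open subset of $\R^m$ is smooth if it is smooth along all smooth curves.
Hence $\iota^{-1}$ takes plots to plots.
\end{proof}

\begin{thm}\label{th:main}
For $X$ as in Section~\ref{s:background}, the five conditions of Theorem~\ref{th:1} are
equivalent. When they hold, the analytic homeomorphism $\iota : M \to X$ of
Theorem~\ref{th:manifold} is a diffeomorphism.
\end{thm}

\begin{proof}
Manifolds satisfy (2)--(5). The converses and the last assertion are
Propositions~\ref{pr:filtered}, \ref{pr:trivial} and~\ref{pr:elastic}.
\end{proof}

\begin{ex}\label{ex:half-line}
Let $X = [0,\infty)$. A plot $p$ has vanishing derivative wherever $p(u) = 0$. At such a
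point, the Hessian $D^2 p(u)(a,b)$ therefore depends only on the class of $(a,b)$ in
$\colim \TT_2 U$. For $p(u) = u_1^2 + u_2^2$, the coordinate vectors $e_1$ and $e_2$ at
the origin have the same image in $\TT X$, by symmetry. But the Hessian distinguishes
$(e_1,e_1)$ from $(e_1,e_2)$. So (E1) fails.

On the other hand, $X$ is weakly filtered, since pointed plots $p$ and $q$ at $0$ factor
through $p(u) + q(v)$. Also $T^H X = T^{dvs} X$. Indeed, $T_0(X) = 0$ by~\cite{CW1}, so
if $P(u,0) = Q(u,0)$, then the sum of $\partial_t P(u,0)$ and $\partial_t Q(u,0)$ is
represented by the plot $\frac12(P(u,2t) + Q(u,2t))$. Thus neither of these two weaker
conditions from~\cite{CW2} can be added to Theorem~\ref{th:1}.
\end{ex}

We leave open whether Theorem~\ref{th:1} extends to subanalytic sets, and whether in (5)
it is enough to assume (E1)--(E4) for $X$ itself.

\section{Complex varieties and orbit spaces}\label{s:complex}

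We first make Theorem~\ref{th:1} explicit in the complex case. We use the complex form
of Joris' theorem~\cite{JP}: a complex-valued function whose square and cube are smooth
is smooth. (The case of several variables follows from that of one variable by Boman's
theorem.)

\begin{thm}\label{th:complex}
Let $X$ be a complex analytic subset of an open set in $\C^N$, with normalization
$\nu : X' \to X$. Then $X$ satisfies the conditions of Theorem~\ref{th:1} if and only if
$X'$ is nonsingular and $\nu$ is bijective.
\end{thm}

\begin{proof}
Suppose that the conditions hold, and let $\phi : (\R^n,0) \to (X,x)$ be a chart. Its
holomorphic extension $\Phi : (\C^n,0) \to \C^N$ still satisfies the equations of $X$.
So $\rho = \phi^{-1} \circ \Phi$ is smooth. It restricts to the identity on $\R^n$, and
is therefore a submersion at $0$.

The set $\Phi^{-1}(x) = \rho^{-1}(0)$ is both a complex analytic set and a smooth
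submanifold. Its tangent spaces are complex at its regular points, which are dense. By
continuity, $\ker D\rho(0)$ is a complex subspace. Let $V$ be a complex complement. Then
$\rho|_V$ is a local diffeomorphism at $0$, so $\Phi|_V$ is a holomorphic homeomorphism
from a complex manifold onto a neighbourhood of $x$. Such a map is finite, and is
biholomorphic over the regular locus of $X$. So it is the normalization near $x$.

Conversely, suppose that $X'$ is nonsingular and $\nu$ is bijective. Then $\nu$ is a
finite holomorphic homeomorphism. It matches irreducible analytic germs in $X'$ with
those in $X$, and has degree one on each. So the finite extension
$\cO_{X,x} \subseteq \cO_{X',\nu^{-1}(x)}$ is bijective on prime spectra and trivial on
residue fields. By~\cite[Section~2]{Sw}, such an extension is obtained in finitely many
steps, each adjoining an element whose square and cube are already present.

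Let $p$ be a pointed plot of $X$ at $x$. The holomorphic germs $b$ for which
$b \circ \nu^{-1} \circ p$ is smooth near $0$ form a ring containing $\cO_{X,x}$. By
Joris' theorem, this ring is closed under the steps above. So it contains local
coordinates on $X'$, and $\nu$ is a diffeomorphism.
\end{proof}

We end with quotients, where no analyticity is needed. The following is an analogue of
the fact that a finitely generated flat module over a local ring is free.

\begin{thm}\label{th:quotient}
Let $(X,x)$ be any pointed diffeological space which has a pointed plot $p$ through which
every pointed plot factors. Then $(X,x)$ is filtered if and only if $\cG(X,x)$ has a
terminal object.
\end{thm}

\begin{proof}
A category with a terminal object is filtered. For the converse, note that $p_*$ is
surjective, and that every morphism can be followed by a morphism to $p$. So,
by~\eqref{eq:kill}, there is an endomorphism $e$ of $p$ with $De(0)$ vanishing on
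$\ker p_*$. Since $e$ and the identity are parallel, there is an endomorphism $k$ of $p$
with $k \circ e = k$.

Regard $p_*$ as a linear map on the Euclidean space containing the domain of $p$. The
germ $c = p_* \circ k$ satisfies $c \circ e = c$, and its derivative at $0$ is $p_*$. So
there are coordinates $(v,z)$ in which $c(v,z) = v$ and
\[
e(v,z) = (v,\epsilon(v,z)), \qquad\text{with } \partial_z\epsilon(0,0) = 0.
\]
For small $v$, the map $\epsilon(v,\cdot)$ is a contraction of a fixed small closed ball.
The iterates of $(v,z)$ and of $(v,0)$ under $e$ therefore have the same limit. Since
$k \circ e = k$, we get $k(v,z) = k(v,0)$. Since $p = p \circ k$, we get
$p(v,z) = p(v,0)$.

Thus every pointed plot factors through $\phi(v) = p(v,0)$, and $\phi_*$ is bijective.
Any two such factorizations become equal after composition with some morphism $b$ out of
$\phi$. As $\phi_*$ is injective, $b$ is an immersion at $0$, so the factorizations agree.
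\end{proof}

\begin{cor}\label{co:orbit}
Let $X$ be the quotient of a manifold by a group of diffeomorphisms. Then $(X,x)$ is
filtered if and only if $\cG(X,x)$ has a terminal object.
\end{cor}

\begin{proof}
Fix a point over $x$. Every pointed plot lifts locally to the manifold, and a group
element moves the lift so that it passes through the chosen point. So
Theorem~\ref{th:quotient} applies to the quotient map in a chart at that point.
\end{proof}

This covers leaf spaces of singular foliations, since the leaves are the orbits of the
group generated by the flows of compactly supported vector fields tangent to the
foliation.

\end{document}
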